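\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Asymptotics of orthogonal polynomials for non-normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazarov, Volberg and Yuditskii found the asymptotics of orthogonal polynomials for a Szeg\H{o} measure on the circle with additional mass inside and a Blaschke sequence of atoms outside. We show that the inner product need not come from a measure. Their theorem extends, in matrix form, to the orthogonal polynomials of every trace class perturbation of a contraction. The Blaschke product becomes an inner function, which may have a singular factor. The disk can be replaced by a Jordan domain with rectifiable boundary if and only if the exterior conformal map has bounded derivative, and the trace class cannot be enlarged.
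\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a closed Jordan domain $K\subset\C$ with rectifiable boundary $\Gamma$ and an operator on a separable Hilbert space $\cH$ of the form
\begin{equation}\label{T}
T=T_0+V,\qquad \|q(T_0)\|\le\max_K|q|\ \text{ for all polynomials }q,
\end{equation}
where $V$ belongs to the trace class. For instance, $T_0$ may be any normal operator with spectrum in $K$ or, if $K$ is the closed unit disk, any contraction. Fix a linear map $X:\C^d\to\cH$. For a polynomial $q(z)=\sum q_jz^j$ whose coefficients are vectors in $\C^d$ or $d\times d$ matrices, put $[q]=\sum T^jXq_j$. We assume that $[q]\ne0$ for $q\neq0$. Let
$$
p_n(z)=\tau_nz^n+\dots
$$
be the matrix polynomials determined by $[p_n]^*[p_k]=\delta_{nk}I$ and $\tau_n>0$. If $T$ is multiplication by $z$ in $L^2(\mu)$ and $X$ is the embedding of the constants, they are the orthonormal polynomials of $\mu$. In general, they are the polynomials of the block Arnoldi process.

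Let $\Phi(z)=z/c+O(1)$, $c>0$, map $\Omega=\widehat\C\setminus K$ conformally onto the exterior of the unit disk. Thus $c$ is the capacity of $K$, and $d\omega=|\Phi'|\,ds/2\pi$ is the harmonic measure at $\infty$. The Hardy classes $H^p$, the Smirnov class $N^+$, and inner and outer functions are carried over to $\Omega$ by $\Phi$. The resolvent $R(z)=(z-T)^{-1}$ is meromorphic in $\Omega$. We call $F\in N^+(\C^d)$ \emph{admissible} if $\langle R(z)XF(z),h\rangle\in N^+$ for every $h\in\cH$.

\begin{theorem}\label{main}
Suppose that $\Phi'$ is bounded in $\Omega$.

{\rm(a)} For almost every $t\in\Gamma$, with $\mathbf n$ the outer unit normal at $t$, the limit
$$
W(t)\frac{d\omega}{ds}(t)=\lim_{\eps\to0+}\frac{\eps}{\pi}\,X^*R(t+\eps\mathbf n)^*R(t+\eps\mathbf n)X
$$
exists, and $\log^+\|W\|\in L^1(\omega)$.

{\rm(b)} The set of admissible functions is $\Theta N^+(\C^d)$, where $\Theta$ is a $d\times d$ inner function with $\det\Theta(\infty)\ne0$.

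{\rm(c)} We have
$$
\lim_{n\to\infty}c^{nd}\det\tau_n=|\det\Theta(\infty)|\exp\Bigl\{-\frac12\int_\Gamma\log\det W\,d\omega\Bigr\}\in(0,+\infty].
$$
\end{theorem}

Under the Szeg\H{o} condition $\log\det W\in L^1(\omega)$, there is a unique matrix function $\Psi$ such that $\Psi$ and $\Psi^{-1}$ have entries in $N^+$,
$$
(\Theta\Psi)^*W(\Theta\Psi)=I\ \text{ on }\Gamma,\qquad (\Theta\Psi)(\infty)>0 .
$$
This is the Wiener--Masani factorization \cite{WM}, applied after a scalar outer factor has made the weight bounded.

\begin{corollary}\label{strong}
If $\Phi'$ is bounded and the Szeg\H{o} condition holds, then $p_n/\Phi^n\to\Theta\Psi$ locally uniformly in $\Omega$.
\end{corollary}

\begin{corollary}\label{meas}
Suppose that $\Phi'$ is bounded. Let $p_n$ be the orthonormal polynomials of a finite positive $d\times d$ matrix measure $\mu=\nu+w\,d\omega+\sum_k\mu_k\delta_{z_k}$, where $\nu$ is any measure on $K$ singular to $\omega$, and the points $z_k\notin K$ are distinct with $\sum_k\dist(z_k,K)<\infty$. Then Theorem \ref{main} and Corollary \ref{strong} apply with $W=w$, and $\det\Theta$ is the Blaschke product with a zero of order $\rank\mu_k$ at each $z_k$. In particular,
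$$
\lim_{n\to\infty}c^{nd}\det\tau_n=\exp\Bigl\{-\frac12\int_\Gamma\log\det w\,d\omega\Bigr\}\prod_k|\Phi(z_k)|^{-\rank\mu_k}.
$$
\end{corollary}

The theorem of Nazarov, Volberg and Yuditskii \cite{NVY} is the case of Corollary \ref{meas} in which $d=1$, $K$ is the unit disk, and $\nu(\Gamma)=0$.

Without normality, the eigenvalues and the weight no longer determine the limit. Let $\vartheta$ be a singular inner function outside the unit disk, write $\vartheta(z)/\vartheta(\infty)=1-\sum_{k\ge0}a_kz^{-k-1}$, and define a rank one perturbation of the shift by $Te_k=e_{k+1}+a_ke_0$, $k\ge0$. Take $X1=e_0$. Then $\tau_n=1$ for all $n$ and
$$
R(z)e_0=\frac{\vartheta(\infty)}{\vartheta(z)}\sum_{k\ge0}z^{-k-1}e_k .
$$
So $W=|\vartheta(\infty)|^2$ and $\Theta=\vartheta$, although $T$ has no spectrum outside the closed disk.

The hypotheses on $\Phi'$ and on $V$ cannot be weakened.

\begin{theorem}\label{sharp}
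{\rm(a)} If $\Phi'$ is unbounded, then $c^n\tau_n\to0$ for some operator \eqref{T} with $V$ in the trace class and some $X$ with $d=1$. Thus the conclusion of Theorem \ref{main} holds for all $T$ and $X$ if and only if $\Phi'$ is bounded.

{\rm(b)} Let $s_k\downarrow0$ and $\sum s_k=\infty$. For every $K$ one can have $c^n\tau_n\to0$ with the singular values of $V$ bounded by $s_k$. For the unit disk one can also have, under the same bound, a sequence $\tau_n$ that oscillates between two positive numbers, with no spectrum of $T$ outside $K$.
\end{theorem}

Let us place these results among the earlier ones. Infinitely many exterior masses were treated on the real line by Peherstorfer and Yuditskii \cite{PY}, and for matrix measures there by Kozhan \cite{Kz}. The paper \cite{NVY} is our starting point and the closest earlier work. Simanek \cite{S} allowed analytic Jordan domains and a singular part, with finitely many exterior masses. Buchecker, Eichinger and Zinchenko \cite{BEZ} treated all measures on a closed $C^{1+\alpha}$ domain, with no exterior masses. The last two papers also cover $L^p$ norms, which we do not consider. Our condition on $\Phi'$ holds for all Dini-smooth curves, and for these the condition on $z_k$ in Corollary \ref{meas} is exactly the Blaschke condition. All the works just mentioned concern measures, that is, normal operators. For non-normal perturbations the location of the eigenvalues has been much studied (see \cite{DHK,FG}), but we know of no earlier counterpart of Theorem \ref{main}.

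From \cite{NVY} we borrow the plan for constructing trial polynomials: shrink the outer factor slightly, take polynomial parts, and control them by a two-weight inequality of Koosis type \cite{K}. The transform $u\mapsto\xi_u$ below is modelled on the wave operators of stationary scattering theory. The deepest result we quote is the matrix weak type inequality of Cadilhac, Conde-Alonso and Parcet \cite{CCP}.

\section{Proof of Theorem \ref{main}}

Let $\varphi$ map $\D$ conformally onto the interior of $K$. By the theorem of F. and M. Riesz, $\varphi'\in H^1(\D)$, $1/\Phi'\in H^1$, and the interior and exterior harmonic measures are equivalent to arc length. In particular, $\log|\Phi'|\in L^1(\omega)$. We use Smirnov's theorem in vector form: a function with values in a separable Hilbert space belongs to $H^p$ if its coordinates lie in $N^+$ and its boundary norm lies in $L^p(\omega)$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $P_-$ is the projection of $L^2(\T)$ onto the negative frequencies.

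Write $\cC\mu(z)=\int(z-t)^{-1}d\mu(t)$, and let $\|\mu\|$ be the total variation of $\mu$. The following facts are proved in the Appendix. The second is our version of the Koosis theorem.

\begin{proposition}
Suppose that $\Phi'$ is bounded.

{\rm(i)} $\|\cC\mu\|_{H^{1/2}}\le C\|\mu\|$ for all Hilbert space valued measures $\mu$ on $\Gamma$.

{\rm(ii)} For every finite positive measure $\sigma$ on $\Gamma$ there is an outer function $\rho$, $|\rho|\le1$, such that $\|\rho\,\cC(b\sigma)\|_{H^{4/3}}\le\|b\|_{L^{4/3}(\sigma)}$ for all Hilbert space valued $b$.

{\rm(iii)} If $\mu$ is a trace class valued measure of finite variation on $\Gamma$, there is $D_0\in H^\infty$ with $|D_0|\le1$ and $D_0(\infty)\ne0$ such that $\|D_0(I-\cC\mu)^{-1}\|\le1$ wherever $D_0\neq0$.
\end{proposition}

\step{A model for $T_0$.}
By Walsh's approximation theorem, the inequality in \eqref{T} extends to functions continuous on $K$ and analytic inside. Hence $\varphi^{-1}(T_0)$ is a contraction. Every contraction is the restriction to an invariant subspace of the orthogonal sum of a unitary operator and a backward shift \cite{NF}. Enlarging $\cH$ accordingly and extending $V$ by zero changes neither $[q]$ nor $RX$. So we may assume that
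$$
\cH=\cH_0\oplus P_-L^2(\T;\ell^2),\qquad T_0(u_0\oplus u_1)=Zu_0\oplus P_-(\varphi u_1),
$$
where $Z$ is normal with spectrum in $\Gamma$. Let $\widetilde Z$ be the sum of $Z$ and multiplication by $\varphi$, acting on $\widetilde\cH=\cH_0\oplus L^2(\T;\ell^2)$. Let $\cE$ be its spectral measure and $P$ the projection onto $\cH$. Then $f(T_0)=Pf(\widetilde Z)|_{\cH}$ for $f$ analytic near $K$.

For a Hilbert--Schmidt operator $S:E\to\cH$, put $\sigma_S(\Delta)=\|\cE(\Delta)S\|_2^2$. The rule $1_\Delta e\mapsto\cE(\Delta)Se$ defines a contraction $J_S:L^2(\sigma_S;E)\to\widetilde\cH$, and
$$
J_S(fb)=f(\widetilde Z)J_Sb,\qquad S^*P\cE(\Delta)u=\int_\Delta J_S^*u\,d\sigma_S
$$
for bounded scalar $f$.

Factor $V=AB$ with $A,B$ Hilbert--Schmidt, and put $R_0(z)=(z-T_0)^{-1}$ and $g_u=BRu$ for $u\in\cH$. The resolvent identity gives
\begin{equation}\label{res}
Ru=R_0(u+Ag_u),\qquad g_u=(I-BR_0A)^{-1}BR_0u .
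\end{equation}
Here $BR_0A$ is the Cauchy transform of the measure $BP\cE A$, whose variation in trace norm is at most $\|A\|_2\|B\|_2$. Also $BR_0u=\cC(b\sigma_{B^*})$ with $b=J_{B^*}^*u$. Let $D$ be the product of the two functions that (iii) and (ii) give for these measures. Then $|D|\le1$, $D(\infty)\ne0$, and
\begin{equation}\label{apriori}
\|Dg_u\|_{H^{4/3}}\le C\|u\|,\qquad \|D\langle Ru,h\rangle\|_{H^{1/3}}\le C\|u\|\,\|h\| .
\end{equation}
The second bound follows from the first by \eqref{res} and H\"older's inequality, because (i) applies to $\langle R_0u,h\rangle$ and to the functional $\langle R_0A\,\cdot\,,h\rangle$.

\step{The weight.}
By the spectral theorem there is a linear map $u\mapsto\hat u$ from $\cH$ to $L^2(\omega;\ell^2)$ that is isometric on the $\omega$-absolutely continuous subspace of $Z$, vanishes on the orthogonal complement of that subspace, and satisfies $\widehat{T_0u}(t)=t\hat u(t)$. For Hilbert--Schmidt $S$ we have $\widehat{Se}=\hat S(t)e$, where $\|\hat S\|_2\in L^2(\omega)$.

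Let the arc length parametrization have a unit derivative at $t\in\Gamma$, and put $z_\eps=t+\eps\mathbf n$. If $s$ is the arc length from $t$ to $t'$, then $|z_\eps-t'|^2/(\eps^2+s^2)\to1$ as $s\to0$, uniformly in $\eps$. So Fatou's theorem on Poisson integrals gives
\begin{equation}\label{fatou}
\frac\eps\pi\int_\Gamma\frac{d\mu(t')}{|z_\eps-t'|^2}\to\frac{d\mu}{ds}(t)\quad\text{for a.e. }t
\end{equation}
for each Hilbert space valued measure of finite variation. We claim that, in norm,
\begin{equation}\label{free}
\frac\eps\pi S^*R_0(z_\eps)^*R_0(z_\eps)S\to\hat S(t)^*\hat S(t)\frac{d\omega}{ds}(t)\quad\text{for a.e. }t.
\end{equation}
Let $S_0,S_1$ be the two components of $S$. For $S_0$, apply \eqref{fatou} to $S_0^*\cE S_0$. The component $S_1$ is given by a function $a\in L^2(\T)$ with Hilbert--Schmidt values, and $R_0(z)S_1=P_-\frac{a-a_0}{z-\varphi}$ for every constant $a_0$. By \eqref{fatou},
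$$
\limsup_{\eps\to0}\,\eps\|R_0(z_\eps)S_1\|_2^2\le C(t)\,\|a(\varphi^{-1}(t))-a_0\|_2^2\quad\text{a.e.},
$$
with $C(t)$ independent of $a_0$. Letting $a_0$ run through a countable dense set shows that $S_1$ contributes nothing, and \eqref{free} follows.

Now define on $\Gamma$
$$
\xi_u=\hat u+\hat Ag_u,\qquad \xi_X(t)v=\xi_{Xv}(t)\quad(v\in\C^d).
$$
By \eqref{apriori}, $g_u$ has nontangential limits a.e. and $\log^+\|g_u\|\in L^1(\omega)$. Hence \eqref{res} and \eqref{free}, with $S=(X,A):\C^d\oplus\cH\to\cH$, prove (a) with
$$
W=\xi_X^*\xi_X .
$$
Moreover, $g_{Tu}=zg_u-Bu$ and $\widehat{Tu}=t\hat u+\hat ABu$. So $\xi_{Tu}=t\xi_u$, and
\begin{equation}\label{inter}
\xi_{[q]}=\xi_X\,q\quad\text{for every vector polynomial }q .
\end{equation}

\step{The inner function.}
Let $D=D_iD_o$ be the inner--outer factorization. A function $F\in N^+(\C^d)$ is admissible exactly when $D_i$ divides $D\langle RXF,h\rangle$ for all $h$. By \eqref{apriori}, the map $F\mapsto D\langle RXF,h\rangle$ is continuous from $H^2(\C^d)$ to $H^{1/4}$. So the admissible functions in $H^2(\C^d)$ form a closed subspace. It is invariant under multiplication by $1/\Phi$ and contains $D_iH^2(\C^d)$. By the Beurling--Lax theorem it equals $\Theta H^2(\C^d)$, where $\Theta$ is a square inner function and $D_i\Theta^{-1}$ is analytic. In particular, $\Theta(\infty)$ is invertible. Scalar outer factors do not affect admissibility, so (b) follows.

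\step{The extremal problem.}
Assume the Szeg\H{o} condition until the last paragraph of this section. Fix $v\in\C^d$, and put $\Lambda=(\Theta\Psi)(\infty)$ and
$$
m(v)=\inf\Bigl\{\int\langle WF,F\rangle\,d\omega:\ F\text{ admissible},\ F(\infty)=v\Bigr\}.
$$
If $F=\Theta\Psi f$ with $f\in N^+(\C^d)$, the integral equals $\int\|f\|^2d\omega$. Hence $m(v)=\|\Lambda^{-1}v\|^2$, and the only minimizer is $\Theta\Psi\Lambda^{-1}v$. Put
$$
y_n=c^{-n}[p_n\tau_n^{-1}v],\qquad F_n=c^{-n}\Phi^{-n}p_n\tau_n^{-1}v .
$$
Then $F_n\in H^\infty(\C^d)$ and $F_n(\infty)=v$. The number $\|y_n\|=c^{-n}\|\tau_n^{-1}v\|$ is the minimum of $\|[q]\|$ over all $q=c^{-n}vz^n+\dots$. We shall prove that $\|y_n\|^2\to m(v)$. This gives $c^n\tau_n\to\Lambda$, and (c) follows on taking determinants.

\step{The upper bound for $\tau_n$.}
Suppose that $\|y_n\|\to\ell<\infty$ along a subsequence. We show that along a further subsequence $F_n\to F$ locally uniformly, where
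\begin{equation}\label{limit}
F\text{ is admissible},\qquad F(\infty)=v,\qquad\int\langle WF,F\rangle\,d\omega\le\ell^2 .
\end{equation}
In particular, $\liminf\|y_n\|^2\ge m(v)$.

By \eqref{inter},
\begin{equation}\label{key}
\xi_XF_n=\Phi^{-n}\hat y_n+\hat A\,\Phi^{-n}g_{y_n}\quad\text{on }\Gamma .
\end{equation}
The least eigenvalue $\lambda(t)$ of $W(t)$ has integrable logarithm. Let $\eta$ be outer with $|\eta|=\min\{1,|D|\sqrt\lambda/(1+\|\hat A\|)\}$. By \eqref{key} and \eqref{apriori}, the functions $\eta F_n$ are bounded in $H^{4/3}$. Pass to a subsequence converging weakly, and hence locally uniformly, to $\eta F$. Then $F\in N^+(\C^d)$ and $F(\infty)=v$.

The sequence $Dg_{y_n}$ is bounded in $H^{4/3}$, so $\Phi^{-n}Dg_{y_n}\to0$ weakly in $L^{4/3}(\omega)$: each of its Fourier coefficients is eventually zero. Let $\Delta\subset\Gamma$ be a set on which $1/|\eta|$, $1/|D|$, $\|\hat A\|$ and $\|W\|$ are bounded. On $\Delta$, the last term of \eqref{key} tends weakly to zero, so $\Phi^{-n}\hat y_n\to\xi_XF$ weakly there. Since $\|\hat y_n\|_{L^2(\omega)}\le\|y_n\|$, we get $\int_\Delta\|\xi_XF\|^2d\omega\le\ell^2$. Such sets exhaust $\Gamma$ up to a null set, which gives the inequality in \eqref{limit}.

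If $q$ has degree $n$, then $R(z)Xq(z)-R(z)[q]$ is a polynomial of degree less than $n$. Therefore, for $h\in\cH$,
$$
f_n=\langle RXF_n,h\rangle-\Phi^{-n}\langle Ry_n,h\rangle\in H^\infty .
$$
By \eqref{apriori}, the functions $D\eta f_n$ are bounded in $L^{1/4}(\omega)$. So the functions $D_o\eta f_n$ are bounded in $H^{1/4}$. Off the zeros of $D$ they converge to $D_o\eta\langle RXF,h\rangle$, which thus belongs to $H^{1/4}$. As $D_o\eta$ is outer, $F$ is admissible.

\step{The lower bound for $\tau_n$.}
We need one remark about the homeomorphism $\gamma=\Phi\circ\varphi$ of $\T$: for every Hilbert space valued $f\in L^2(\T)$,
\begin{equation}\label{freq}
\|P_-(\gamma^nf)\|_{L^2}\to0 .
\end{equation}
Write $\gamma(e^{ix})=e^{i\alpha(x)}$, so that $0<\alpha'<\infty$ a.e. Place at the point $k/n$ the squared norm of the $k$-th Fourier coefficient of $\gamma^nf$. The resulting measure on the line has characteristic function
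$$
\int_0^{2\pi}e^{in(\alpha(x+y/n)-\alpha(x))}\langle f(e^{i(x+y/n)}),f(e^{ix})\rangle\frac{dx}{2\pi}
\to\int_0^{2\pi}e^{iy\alpha'(x)}\|f(e^{ix})\|^2\frac{dx}{2\pi}.
$$
By L\'evy's continuity theorem, these measures converge weakly to a measure carried by $(0,\infty)$. This proves \eqref{freq}.

Let $F$ be admissible with $F(\infty)=v$. Put $S=(X,A)$ and $G=(F,BRXF)$, so that $RXF=R_0SG$ in $\Omega$ and $\hat SG=\xi_XF$ on $\Gamma$. The coordinates of $G$ lie in $N^+$ by admissibility, and $\log^+\|G\|\in L^1(\omega)$. Take $\rho$ from (ii) for $\sigma=\sigma_S$, and suppose first that
\begin{equation}\label{small}
\|G\|\le C|\rho\Phi'|\quad\text{on }\Gamma .
\end{equation}
Then $G\in H^\infty$. Let $q_n$ and $Q_n$ be the polynomial parts at $\infty$ of $\Phi^nF$ and $\Phi^nG$. We have $q_n=c^{-n}vz^n+\dots$, and integration over a large circle gives
\begin{equation}\label{trial}
[q_n]=\frac1{2\pi i}\oint\Phi^nRXF\,dz=\frac1{2\pi i}\oint\Phi^nR_0SG\,dz=PJ_SQ_n .
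\end{equation}
Let $G_a$ be the boundary function of $G$, set equal to $0$ on a set of zero length that carries the singular part of $\sigma$. We claim that
\begin{equation}\label{faber}
\|Q_n-\Phi^nG_a\|_{L^2(\sigma)}\to0 .
\end{equation}
It suffices to prove boundedness in $L^4(\sigma)$ and convergence in $\sigma$-measure.

First, let $(\cdot,\cdot)$ be the bilinear pairing in a fixed orthonormal basis, and let $\|b\|_{L^{4/3}(\sigma)}\le1$. The function $k_b=(G,\cC(b\sigma))/\Phi'$ is in $N^+$, so $\|k_b\|_{H^{4/3}}\le C$ by \eqref{small} and (ii). Hence
\begin{equation}\label{dual}
\int(Q_n,b)\,d\sigma=\frac1{2\pi i}\oint\Phi^n(G,\cC(b\sigma))\,dz=\int_\Gamma\Phi^{n+1}k_b\,d\omega ,
\end{equation}
and $\|Q_n\|_{L^4(\sigma)}\le C$.

Second, let $\Sigma\subset\Gamma$ be compact of zero length, let $U$ be a neighborhood of $\Sigma$, and let $b$ vanish off $\Sigma$. The part of the last integral in \eqref{dual} over $U$ is at most $C\omega(U)^{1/4}$ in modulus. The rest equals
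$$
\int_\Sigma\Bigl(\frac1{2\pi i}\int_{\Gamma\setminus U}\frac{\Phi^n(z)G(z)}{z-t}\,dz,\ b(t)\Bigr)d\sigma(t).
$$
The inner integral tends to zero boundedly on $\Sigma$ by the Riemann--Lebesgue lemma. Taking the supremum over $b$, letting $n\to\infty$, and then shrinking $U$, we get $\int_\Sigma\|Q_n\|^4d\sigma\to0$. This settles the singular part of $\sigma$.

Third, put $f=(G\circ\varphi)\sqrt{\varphi'}\in L^2(\T)$. By Cauchy's formula,
$$
\Phi^n(z)G(z)-Q_n(z)=\frac1{2\pi i}\int_\T\frac{\gamma^nf\sqrt{\varphi'}}{z-\varphi}\,d\zeta,\qquad z\in\Omega .
$$
Since $\sqrt{\varphi'}/(z-\varphi)\in H^2(\D)$, we may replace $\gamma^nf$ by $P_-(\gamma^nf)$. By \eqref{freq}, the right side is then the Cauchy transform of a measure on $\Gamma$ whose variation tends to zero. By (i), $\Phi^nG-Q_n\to0$ in $\omega$-measure. This settles the absolutely continuous part and proves \eqref{faber}.

Write $J_SG_a=h_0\oplus h_1$. The vector $h_0$ lies in the absolutely continuous subspace of $Z$, and $\hat h_0=\hat SG=\xi_XF$. From \eqref{trial}, \eqref{faber} and \eqref{freq},
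$$
\|[q_n]\|^2=\|\Phi(Z)^nh_0\|^2+\|P_-(\gamma^nh_1)\|^2+o(1)\to\int\langle WF,F\rangle\,d\omega .
$$
Hence $\limsup\|y_n\|^2\le\int\langle WF,F\rangle\,d\omega$.

To remove \eqref{small}, let $\chi_j$ be outer with $|\chi_j|=\min\{1,j|\rho\Phi'|/\|G\|\}$ and $\chi_j(\infty)>0$. Then $\chi_j(\infty)\to1$ by monotone convergence. Apply the last inequality to $\chi_jF/\chi_j(\infty)$ and let $j\to\infty$. We obtain $\limsup\|y_n\|^2\le m(v)$, which completes the proof under the Szeg\H{o} condition.

Finally, suppose that $\int\log\det W\,d\omega=-\infty$. Add to $T$ the orthogonal summand given by multiplication by $z$ in $L^2(\omega;\C^d)$, and replace $Xv$ by $Xv\oplus\sqrt\eps\,v$. This can only increase $\tau_n^{-2}$. It turns $W$ into $W+\eps I$ by \eqref{fatou}, and it preserves the admissible functions by (i). So
$$
\liminf_{n\to\infty}c^{nd}\det\tau_n\ge|\det\Theta(\infty)|\exp\Bigl\{-\frac12\int\log\det(W+\eps I)\,d\omega\Bigr\},
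$$
and the right side tends to $+\infty$ as $\eps\to0$. \qed

\section{Proof of Corollaries}

We know that $\|y_n\|^2\to m(v)$. By \eqref{limit}, every subsequence of $F_n$ has a further subsequence converging locally uniformly to a minimizer, that is, to $\Theta\Psi\Lambda^{-1}v$. Since $v$ is arbitrary and $c^n\tau_n\to\Lambda$, Corollary \ref{strong} follows.

For Corollary \ref{meas}, let $T$ be multiplication by $z$ in $L^2(\mu)$. Let $T_0$ multiply by $z$ on $K$ and, at $z_k$, by a point of $\Gamma$ nearest to $z_k$. Then $V=T-T_0$ is in the trace class, and we can take $A$ with range in the subspace of functions carried by $\{z_k\}$. In the model, the part of $T_0$ that comes from the interior of $K$ embeds in the backward shift summand, since the powers of $\varphi^{-1}(T_0)$ tend strongly to zero on it. The remaining part is $Z$. The range of $A$ lies in the pure point subspace of $Z$, so $\hat A=0$ and $W=\hat X^*\hat X=w$.

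As $\Phi'$ is bounded, there is a Blaschke product $\beta$ with simple zeros $z_k$. For $F\in N^+(\C^d)$, the part of $\langle RXF,h\rangle$ that comes from $K$ lies in $N^+$ by (i). The rest is
$$
\sum_k\frac{a_k}{z-z_k}\,F(z),\qquad a_k=h(z_k)^*\mu_k,\qquad\sum_k\|a_k\|<\infty .
$$
The partial sums of $\beta\sum a_k/(z-z_k)$ belong to $H^\infty$, and they converge in $H^{1/2}$ by inequality \eqref{weak} of the Appendix. So $\beta\langle RXF,h\rangle\in N^+$. It follows that $F$ is admissible exactly when $\mu_kF(z_k)=0$ for all $k$.

In particular, $\beta\Theta^{-1}\in H^\infty$. Hence $\det\Theta$ divides $\beta^d$, and the poles of $\Theta^{-1}$ are simple. The order of the zero of $\det\Theta$ at $z_k$ is therefore the corank of $\Theta(z_k)$. The range of $\Theta(z_k)$ is $\ker\mu_k$, as one sees by multiplying vectors in $\ker\mu_k$ by $\beta$ with its $k$-th factor omitted. So this order is $\rank\mu_k$. \qed

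\section{Proof of Theorem \ref{sharp}}

Put $g=\log|\Phi|$. Take a bounded sequence of distinct points $z_k\notin K$ with $\sum g(z_k)=\infty$, and let $\mu=\omega+\sum2^{-k}\delta_{z_k}$. As above, multiplication by $z$ in $L^2(\mu)$ has the form \eqref{T}, and the singular values of $V$ are the numbers $\dist(z_k,K)$. The functions $f_n=p_n/\Phi^n$ lie in the unit ball of $H^2$, and $|f_n(z_k)|\le2^{k/2}|\Phi(z_k)|^{-n}$. Every limit function vanishes on a non-Blaschke sequence, hence identically. So $c^n\tau_n=f_n(\infty)\to0$. It remains to choose the points.

(a) By Harnack's inequality, $|\nabla g|\le2g/\dist(\cdot,K)$. So if $\Phi'$ is unbounded, then for each $j$ there is a point where $g<1$ and $\dist(\cdot,K)<2^{-j}g$. Close to it, choose finitely many new points satisfying the same inequalities, with the sum of the values of $g$ between $1$ and $3$. All these points together satisfy $\sum g(z_k)=\infty$ and $\sum\dist(z_k,K)<\infty$.

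(b) The derivative of $\Phi^{-1}$ is bounded on some ray $\{r\zeta:r>1\}$, $|\zeta|=1$, say by $L$. Take $z_k=\Phi^{-1}((1+r_k)\zeta)$ with distinct $r_k\in[s_k/(2L),s_k/L]$.

For the last assertion we may assume that $s_1<1/2$. Let $Te_{k-1}=(1\pm s_k)e_k$, $k\ge1$, and $X1=e_0$. This weighted shift has spectral radius $1$, and $\tau_n^{-1}=\prod_{k\le n}(1\pm s_k)$. Use plus signs until the product exceeds $2$, then minus signs until it falls below $1$, and so on. \qed

\section{Appendix: Proof of the Proposition}

The function $\cC\omega$ equals $\Phi'/\Phi$ in $\Omega$ and $0$ inside $\Gamma$, so it is bounded a.e. in the plane. Integrating it over circles shows that a disk of radius $r$ has $\omega$-measure at most $Cr$. Averaging it over disks then shows that the truncated Cauchy integrals of $\omega$ are uniformly bounded.

By the non-homogeneous $T(1)$ theorem, these two properties imply that the Cauchy singular integral is bounded on $L^2(\omega)$. Consequently, its principal values exist $\omega$-a.e. for integrable densities, and the maximal truncated transform $\cC_*$ satisfies
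\begin{equation}\label{weak}
\omega\{\cC_*\mu>y\}\le C\|\mu\|/y
\end{equation}
for all finite complex measures $\mu$ in the plane. For these results see \cite{NTV1,NTV2} and \cite[Chapters 2, 8, 9]{To}.

Let $n(y;M)$ be the number of singular values of a matrix $M$ that exceed $y$. By \cite[Theorem B]{CCP}, an $L^2$-bounded singular integral with a standard Calder\'on--Zygmund kernel, over a measure of the corresponding polynomial growth, is of weak type $(1,1)$ on matrix functions, uniformly in the size of the matrices. For the Cauchy kernel this reads
$$
\int n\bigl(y;\mathrm{p.v.}\,\cC(f\omega)\bigr)\,d\omega\le\frac Cy\int\|f\|_1\,d\omega .
$$

Consider a rational matrix function $M(z)=\sum_jM_j/(z-t_j)$ with poles inside $\Gamma$. Replacing each $\delta_{t_j}$ by the interior harmonic measure at $t_j$, we get $M=\cC(f\omega)$ in $\Omega$ with $\int\|f\|_1d\omega\le\sum\|M_j\|_1$. By the Plemelj--Privalov formula, $M=\mathrm{p.v.}\,\cC(f\omega)+\frac{\Phi'}{2\Phi}f$ a.e. on $\Gamma$. Since $\Phi'$ is bounded,
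\begin{equation}\label{ncweak}
\int n(y;M)\,d\omega\le\frac Cy\sum_j\|M_j\|_1 .
\end{equation}
The transforms $\cC\mu$ in (i) and (iii) are limits in norm, locally uniformly in $\Omega$, of such functions with $\sum\|M_j\|_1\le\|\mu\|$. To see this, take Riemann sums, move the nodes slightly inside, and compress to finite-dimensional subspaces.

\step{Proof of {\rm(i)}.}
For columns, \eqref{ncweak} is a weak $L^1$ bound for $\|M\|$, so it gives $\|M\|_{H^{1/2}}\le C\|\mu\|$. Now pass to the limit.

\step{Proof of {\rm(ii)}.}
We follow Rubio de Francia's way of deriving weighted inequalities from vector-valued ones \cite[Chapter VI]{GR}. Put $q=4/3$, and let $\theta_j$ be independent standard symmetric $q$-stable random variables. For vectors $x_j$ in a Hilbert space and $0<r<q$, the quantities $\mathbb E\|\sum\theta_jx_j\|^r$ and $(\sum\|x_j\|^q)^{r/q}$ are comparable \cite[Chapters 5, 9]{LT}. Apply (i) to $\sum\theta_jb_j\sigma$ and use this with $r=1/2$ and $r=1$:
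\begin{align*}
\int\Bigl(\sum\|\cC(b_j\sigma)\|^q\Bigr)^{\frac1{2q}}d\omega
&\le C\Bigl(\mathbb E\int\Bigl\|\sum\theta_jb_j\Bigr\|\,d\sigma\Bigr)^{\frac12}\\
&\le C_\sigma\Bigl(\sum\|b_j\|_{L^q(\sigma)}^q\Bigr)^{\frac1{2q}} .
\end{align*}
Maurey's theorem \cite[Th\'eor\`eme 2]{M} says the following for our exponents. If a family of functions satisfies $\|(\sum|\alpha_jf_j|^q)^{1/q}\|_{L^{1/2}}\le C(\sum|\alpha_j|^q)^{1/q}$ for all finite choices of members $f_j$ and scalars $\alpha_j$, then there is $a\in L^{4/5}$, $a\ge1$, with $\|f/a\|_{L^q}\le1$ for every member $f$. We apply it to the functions $\|\cC(b\sigma)\|$ with $\|b\|_{L^q(\sigma)}\le1$, and take $\rho$ outer with $|\rho|=1/a$. Then (ii) follows from (i) and Smirnov's theorem.

\step{Proof of {\rm(iii)}.}
Let $M$ be one of the square rational approximants. By \eqref{ncweak},
$$
\int\log\det(I+M^*M)\,d\omega=\int_0^\infty\frac{2y}{1+y^2}\int n(y;M)\,d\omega\,dy\le\kappa ,
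$$
where $\kappa=\pi C\|\mu\|$. By \cite{WM}, there is a matrix function $O$ with $O^{\pm1}\in H^\infty$, $O(\infty)>0$, and $O^*(I+M^*M)O=I$ on $\Gamma$. Then $\|O\|\le1$ and $\det O(\infty)\ge e^{-\kappa/2}$. Moreover,
$$
\int\bigl(\|I-O\|_2^2+\|MO\|_2^2\bigr)d\omega=2\tr(I-O(\infty))\le-2\log\det O(\infty)\le\kappa .
$$
So $Y=I-(I-M)O$ satisfies $\int\|Y\|_2^2\,d\omega\le2\kappa$.

Put $k=\det(I-Y)\,e^{\tr Y}$. The inequality $s\le e^{(s^2-1)/2}$, applied to the singular values of $I-Y$, gives Carleman's bounds
$$
|k|\le e^{\|Y\|_2^2/2},\qquad\|k(I-Y)^{-1}\|\le e^{(1+\|Y\|_2^2)/2}.
$$
Let $D_M$ be $k$ times the outer function with modulus $e^{-(1+\|Y\|_2^2)/2}$. The function $k(I-Y)^{-1}$ is bounded and analytic, and $(I-M)^{-1}=O(I-Y)^{-1}$. By the maximum principle,
$$
|D_M(z)|\le1,\qquad|D_M(z)|\,\|e\|\le\|(I-M(z))e\|\qquad(z\in\Omega)
$$
for all vectors $e$. This remains true when $M$ is extended by zero to the whole Hilbert space. Since $M(\infty)=0$, we also have $k(\infty)\ge\det O(\infty)$, and so $|D_M(\infty)|\ge e^{-(1+3\kappa)/2}$.

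These bounds do not depend on the approximant. Let $M\to\cC\mu$, and let $D_0$ be a limit point of the normal family $\{D_M\}$. Then $|D_0|\le1$, $D_0(\infty)\ne0$, and $|D_0|\,\|e\|\le\|(I-\cC\mu)e\|$. As $\cC\mu(z)$ is compact, $I-\cC\mu(z)$ is invertible wherever $D_0(z)\ne0$, and (iii) follows. \qed

\begin{thebibliography}{99}

\bibitem{BEZ} B. Buchecker, B. Eichinger, M. Zinchenko, \emph{Asymptotics of $L^r$ extremal polynomials for $0<r\le\infty$ on $C^{1+}$ Jordan regions}, arXiv:2502.17616.

\bibitem{CCP} L. Cadilhac, J. M. Conde-Alonso, J. Parcet, \emph{Spectral multipliers in group algebras and noncommutative Calder\'on--Zygmund theory}, J. Math. Pures Appl. 163 (2022); arXiv:2105.05036.

\bibitem{DHK} M. Demuth, M. Hansmann, G. Katriel, \emph{Eigenvalues of non-selfadjoint operators: a comparison of two approaches}, arXiv:1209.0266.

\bibitem{FG} S. Favorov, L. Golinskii, \emph{Blaschke-type conditions in unbounded domains, generalized convexity and applications in perturbation theory}, arXiv:1204.4283.

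\bibitem{GR} J. Garc\'{\i}a-Cuerva, J. L. Rubio de Francia, \emph{Weighted Norm Inequalities and Related Topics}, North-Holland, 1985.

\bibitem{K} P. Koosis, \emph{Moyennes quadratiques pond\'er\'ees de fonctions p\'eriodiques et de leurs conjugu\'ees harmoniques}, C. R. Acad. Sci. Paris 291 (1980), 255--257.

\bibitem{Kz} R. Kozhan, \emph{Szeg\H{o} asymptotics for matrix-valued measures with countably many bound states}, J. Approx. Theory 162 (2010); arXiv:0910.1975.

\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{M} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{NTV1} F. Nazarov, S. Treil, A. Volberg, \emph{Cauchy integral and Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. 1997, no. 15, 703--726.

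\bibitem{NTV2} F. Nazarov, S. Treil, A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. 1998, no. 9, 463--487.

\bibitem{NVY} F. Nazarov, A. Volberg, P. Yuditskii, \emph{Asymptotics of orthogonal polynomials via the Koosis theorem}, Math. Res. Lett. 13 (2006); arXiv:math-ph/0510012.

\bibitem{PY} F. Peherstorfer, P. Yuditskii, \emph{Asymptotics of orthonormal polynomials in the presence of a denumerable set of mass points}, Proc. Amer. Math. Soc. 129 (2001), 3213--3220.

\bibitem{S} B. Simanek, \emph{Asymptotic properties of extremal polynomials corresponding to measures supported on analytic regions}, arXiv:1111.3447.

\bibitem{NF} B. Sz.-Nagy, C. Foia\c{s}, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, 1970.

\bibitem{To} X. Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

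\bibitem{WM} N. Wiener, P. Masani, \emph{The prediction theory of multivariate stochastic processes, I}, Acta Math. 98 (1957), 111--150.

\end{thebibliography}

\end{document}
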